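\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Periodic orbits near heteroclinic connections\\ without symmetry or nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W:\R^m\to\R$ be a nonnegative potential that vanishes at two points $a_-,a_+$. By a minimization in which the energy level is one of the unknowns, we construct brake orbits of every large period for $\ddot u=W_u(u)$. If the set of minimal connections from $a_-$ to $a_+$ is disconnected, the same procedure gives solutions of $\Delta u=W_u(u)$ in $\R^2$ that have any large period in $x$ and tend to $a_\pm$ as $y\to\pm\infty$. We assume no symmetry, and no nondegeneracy of the wells or of the connections. Under a logarithmic integral condition on the flatness of the wells, these solutions converge, along a sequence of periods, to a heteroclinic double layer whose asymptotic translations we determine. The condition admits wells as flat as $\exp(-|u-a_\pm|^{-\beta})$ with $\beta<2$. This exponent is sharp: for each $\beta\ge2$ we give a smooth symmetric potential for which the double layer does not exist.
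\end{abstract}

\tableofcontents

\section{Introduction}

In the phase plane of the scalar equation
\begin{equation}\label{scalar}
\ddot u=W'(u),\qquad W(u)=\tfrac14(1-u^2)^2,
\end{equation}
the two heteroclinic orbits between $-1$ and $1$ enclose a family of closed orbits, one for each period $T>2\pi$. These are \emph{brake orbits}: they go back and forth between two points where the velocity vanishes. As $T\to+\infty$ they approach the heteroclinics.

We study how much of this survives for the system
\begin{equation}\label{system}
\ddot u=W_u(u),\qquad u:\R\to\R^m,
\end{equation}
where, for two points $a_-\ne a_+$,
\begin{equation}\label{W}
W(a_\pm)=0,\qquad W>0\ \text{ in }\R^m\setminus\{a_-,a_+\},
\end{equation}
and for its elliptic counterpart
\begin{equation}\label{elliptic}
\Delta u=W_u(u),\qquad u:\R^2\to\R^m.
\end{equation}
Write $J_I(v)=\int_I(\frac12|v'|^2+W(v))$ for the action and set
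\[
\X=\{v\in H^1_{\rm loc}(\R;\R^m):J_\R(v)<\infty,\ v(\pm\infty)=a_\pm\},\qquad c_0=\inf_\X J_\R .
\]
The elements of $\M=\{v\in\X:J_\R(v)=c_0\}$ are the \emph{minimal connections}. With $x$ as time, \eqref{elliptic} is Newton's equation for the \emph{effective potential} $\W=J_\R-c_0$, whose zero set is $\M$. The analogue of a heteroclinic orbit is then a \emph{double layer}, that is, a bounded solution such that, for two minimal connections $\bar u_\pm$ that are not translates of each other,
\begin{equation}\label{layer}
\lim_{y\to\pm\infty}u(x,y)=a_\pm\ \text{ uniformly in }x,\qquad
\lim_{x\to\pm\infty}u(x,y)=\bar u_\pm(y).
\end{equation}

Fusco, Gronchi and Novaga \cite{FGN} proved that \eqref{system} and \eqref{elliptic} have brake orbits of every large period, which converge along a sequence to a heteroclinic solution. They assume that $W$ is invariant under a reflection exchanging the two states to be connected. For \eqref{elliptic} they also assume that the matrices $W_{uu}(a_\pm)$ are positive definite, that $\M$ consists of the translates of two maps $\bar u_\pm$, and that these are \emph{nondegenerate}: the kernel of $-\frac{d^2}{dy^2}+W_{uu}(\bar u_\pm)$ is spanned by $\bar u_\pm'$.

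Orbits with prescribed energy, rather than prescribed period, are constructed in \cite{AS,AMZ} for \eqref{system} and in \cite{A,AM} for \eqref{elliptic}. The paper \cite{A} uses a symmetry and \cite{AM} uses nondegeneracy. Recently Bethuel, Liu and Oliver-Bonafoux \cite[Theorem 1]{BLO} obtained, by a mountain pass argument and without symmetry, solutions of \eqref{elliptic} that depend on $x$ and have any large period. They allow additional wells, but require nondegenerate wells and exactly two minimal connections, both nondegenerate.

Double layers were found by Alama, Bronsard and Gui \cite{ABG} for symmetric potentials, and by Schatzman \cite{S} for nondegenerate connections; see also \cite{F,MS}. In the symmetric case \cite{MS} admits certain degenerate wells. For nondegenerate wells, and with neither symmetry nor nondegeneracy of the connections, Smyrnelis \cite[Theorem 1.2]{Sm2} constructs a solution whose distance from two separated parts of $\M$ tends to zero as $x\to\pm\infty$. That result leaves room for the layer to drift to infinity in the $y$ direction, and \eqref{layer} is obtained there when $\W$ grows quadratically away from $\M$.

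We remove the symmetry and both nondegeneracy assumptions from the existence of periodic solutions. For the convergence to a double layer we need only a very weak condition at the wells, and we show that some such condition is necessary.

There are two main points. The first is that an orbit of half period $\ell$, although it does not minimize the action, can be found by minimizing
\begin{equation}\label{F}
F_\ell(u,\omega)=\omega\ell+\int_0^\tau\Big(\frac12|\dot u|^2+(W(u)-\omega)^+\Big)dt
\end{equation}
with respect to the level $\omega$, the time $\tau$, and the path $u$, which joins two parts of $\{W\le\omega\}$. For fixed $\omega$ this is essentially the prescribed energy problem of \cite{A,AM,AMZ}. The minimization in $\omega$ selects the period. The second point is that the position of the layer is fixed by the conserved quantity
\[
\int_\R y\Big(\frac12|u_y|^2-\frac12|u_x|^2+W(u)\Big)dy .
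\]
Conservation laws of this kind are well known \cite{G,Al,dPKP}. Here this one takes the place of the spectral analysis of $\W$ near $\M$.

The results are stated in Sections \ref{finite} and \ref{infinite} and proved, in the same order, in Sections \ref{s2}--\ref{s5}. The Appendix contains the proof of a standard compactness property of $J_\R$ in the generality that we need.

\subsection{The finite dimensional case}\label{finite}

Let $W$ be continuous and satisfy \eqref{W}. As in \cite{FGN}, assume
\begin{equation}\label{sigma}
\int_0^{\infty}\sigma(r)\,dr=\infty,\qquad \sigma(r)=\min_{|z|=r}\sqrt{W(z)}.
\end{equation}
Fix any bounded open set $\Omega$ with $a_-\in\Omega$ and $a_+\notin\overline\Omega$. Set $\omega_*=\min_{\partial\Omega}W>0$ and
\begin{equation}\label{T0}
T_0=\inf_{0\le\omega<\omega_*}\ \inf_\Gamma\ \frac{2}{\omega_*-\omega}\int_\Gamma\sqrt{2(W-\omega)^+}\,ds,
\end{equation}
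where $\Gamma$ ranges over the rectifiable curves from $a_-$ to $a_+$.

\begin{theorem}\label{T1}
For each $T>T_0$ there are an even Lipschitz map $u^T:\R\to\R^m$ of minimal period $T$ and a number $\omega_T\in[0,2c_0/T]$ such that
\begin{enumerate}
\item $\frac12|\dot u^T|^2-W(u^T)=-\omega_T$ a.e., and $W(u^T(0))=W(u^T(\frac T2))=\omega_T$;
\item $J_{(0,T)}(u^T)\le2c_0$;
\item $u^T(0)\to a_-$ and $u^T(\frac T2)\to a_+$ as $T\to+\infty$.
\end{enumerate}
Every sequence $T_j\to+\infty$ has a subsequence for which, with suitable $t_j\in\R$ and $u^H\in\M$,
\[
\max_{0\le t\le T_j/2}|u^{T_j}(t)-u^H(t-t_j)|\to0 .
\]
When $W\in C^1$, the map $u^T$ is a $C^2$ solution of \eqref{system}.
\end{theorem}

\begin{remark}
For \eqref{scalar} take $\Omega=(-2,0)$, $\Gamma=[-1,1]$ and $\omega=\frac14-\eps$. The integral in \eqref{T0} equals $\pi\eps+o(\eps)$. Thus the theorem gives the whole range $T>2\pi$.
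\end{remark}

\subsection{The infinite dimensional case}\label{infinite}

We write $u(x)=u(x,\cdot)$ and set $\W=+\infty$ outside $\X$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R;\R^m)$, while $\dist$ is the distance in $L^\infty(\R;\R^m)$. For zeros $a,b$ of $W$, let $c(a,b)$ be the infimum of $J_\R$ among the maps that go from $a$ to $b$. We assume:
\begin{description}
\item[$\mathbf H_1$] $W\in C^2(\R^m)$ is nonnegative and has finitely many zeros, among them $a_-\neq a_+$. Any other zero $b$ satisfies $c(a_-,b)+c(b,a_+)>c_0$.
\item[$\mathbf H_2$] $\liminf_{|z|\to\infty}W(z)>0$ and, for some $M\ge|a_\pm|$, $W(sz)\ge W(z)$ if $|z|=M$, $s\ge1$.
\item[$\mathbf H_3$] $\M=\M_-\cup\M_+$, with $\M_\pm\ne\emptyset$ and $\dist(\M_-,\M_+)>0$.
\end{description}
Condition $\mathbf H_1$ covers \eqref{W}; the additional wells are allowed as in \cite{BLO}. A splitting like $\mathbf H_3$ is used in \cite{A,Sm2}. It holds if, up to translations, the minimal connections are finitely many and at least two. It cannot be omitted: for the potential in \eqref{scalar}, a bounded solution with the first property in \eqref{layer} does not depend on $x$ \cite{BHM}.

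\begin{theorem}\label{T2}
Assume $\mathbf H_1$--$\mathbf H_3$. There is $L_0$ such that, for each $L\ge L_0$, \eqref{elliptic} has a classical solution $u^L$ with $|u^L|\le M$ and the following properties:
\begin{enumerate}
\item $u^L$ is even in $x$, has minimal period $L$ in $x$, and has finite energy on $(0,L)\times\R$;
\item $u^L(x,y)\to a_\pm$ as $y\to\pm\infty$, uniformly in $x$;
\item for some $\omega_L>0$ and all $x\in\R$,
\[
\tfrac12\|u^L_x(x)\|^2-\W(u^L(x))=-\omega_L,\qquad\langle u^L_x(x),u^L_y(x)\rangle=0;
\]
\item $\omega_L$, $\dist(u^L(0),\M_-)$ and $\dist(u^L(\frac L2),\M_+)$ tend to $0$ as $L\to+\infty$.
\end{enumerate}
\end{theorem}

To pass to the limit we restrict the flatness of the wells.
\begin{description}
\item[$\mathbf H_4$] For some $r_0>0$ the function
\[
\mu(r)=\min\{W_u(z)\cdot(z-a):a\in\{a_-,a_+\},\ r\le|z-a|\le r_0\}
\]
is positive on $(0,r_0]$, and $\int_0^{r_0}r\,|\log\mu(r)|\,dr<\infty$.
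\end{description}
This holds if $W_u(z)\cdot(z-a_\pm)$ is bounded below near $a_\pm$ by any power of $|z-a_\pm|$, or even by $\exp(-|z-a_\pm|^{-\beta})$ with $\beta<2$. We shall see that under $\mathbf H_4$ each $\bar u\in\M$ satisfies $\int|y||\bar u'|^2<\infty$. It therefore has exactly one translate in
\[
\M^0=\Big\{\bar u\in\M:\int_\R y\,|\bar u'(y)|^2dy=0\Big\}.
\]
Define the renormalized energy and the class of heteroclinic maps by
\begin{gather*}
E_I(u)=\int_I\Big(\frac12\|u_x(x)\|^2+\W(u(x))\Big)dx,\\
\mathcal A=\Big\{u\in H^1_{\rm loc}(\R^2;\R^m):E_\R(u)<\infty,\ \lim_{x\to\pm\infty}\dist(u(x),\M_\pm)=0\Big\}.
\end{gather*}

\begin{theorem}\label{T3}
Assume $\mathbf H_1$--$\mathbf H_4$. There is $L_1\ge L_0$ such that the solutions $u^L$, $L\geq L_1$, suitably translated in $y$, have the following properties.
\begin{enumerate}
\item $u^L(x,y)\to a_\pm$ as $y\to\pm\infty$, uniformly in $x$ and in $L$.
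\item Every sequence $L_j\to+\infty$ has a subsequence for which, with suitable $x_j\in(0,L_j/2)$, the maps $u^{L_j}(x_j+\cdot,\cdot)$ converge in $C^2([-l,l]\times\R)$, for all $l>0$, to a solution $u^H$ of \eqref{elliptic}. The map $u^H$ minimizes $E_\R$ on $\mathcal A$, and
\[
E_{(0,L_j)}(u^{L_j})\to2E_\R(u^H),\qquad\lim_{x\to\pm\infty}\dist(u^H(x),\M_\pm\cap\M^0)=0 .
\]
\item If $\M$ is finite up to translations, there are $\bar u_\pm\in\M_\pm\cap\M^0$ such that $u^H$ satisfies \eqref{layer}, both limits being uniform. Moreover
\[
\sup_{[0,L_j/2]\times\R}|u^{L_j}(x,y)-u^H(x-x_j,y)|\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In particular, Schatzman's double layer exists whether or not the connections are nondegenerate, and its two limits have the same center of energy. If the matrices $W_{uu}(a_\pm)$ are positive definite, (i) and the maximum principle for $|u^L-a_\pm|^2$ give exponential decay in $y$, uniformly in $x$ and $L$, as in \cite{FGN}. We claim no rate in $x$. The exponential rate in \cite{FGN} rests on the nondegeneracy of $\bar u_\pm$.
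\end{remark}

Our last result shows that Theorem \ref{T3} is false without $\mathbf H_4$, even with the symmetry of \cite{FGN}, and that $\mathbf H_4$ gives the exact critical exponent. For $\beta>0$ let
\[
g(s)=\frac1{2\beta^2}|s|^{2\beta+2}\exp(-2|s|^{-\beta}),\qquad g(0)=0 .
\]

\begin{theorem}\label{T4}
Let $a_\pm=(\pm1,0)$. For each $\beta>0$ there is $W\in C^\infty(\R^2)$, even in $u_2$ and satisfying \eqref{W} and $\mathbf H_2$, which has exactly two minimal connections up to translations, mirror images of each other, and is such that
\begin{equation}\label{local}
W=\tfrac12|u-a_-|^2\ \text{ near }a_-,\qquad W=\tfrac12(u_1-1)^2+g(u_2)\ \text{ near }a_+ .
\end{equation}
If $\beta<2$, then $\mathbf H_4$ holds and \eqref{elliptic} has a double layer. If $\beta\ge2$, it has none.
\end{theorem}

\section{The proof of Theorem \ref{T1}}\label{s2}

Set $\ell=T/2$ and, for $0\le\omega<\omega_*$,
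\[
N_-(\omega)=\{W\le\omega\}\cap\Omega,\qquad N_+(\omega)=\{W\le\omega\}\setminus\Omega .
\]
A \emph{path} is a map $u\in H^1((0,\tau);\R^m)$, where $\tau>0$ is arbitrary. Since $W\ge\omega_*$ on $\partial\Omega$, we have:
\begin{description}
\item[(P)] $\{W\le\omega\}$ is the disjoint union of $N_-(\omega)$ and $N_+(\omega)$, these sets increase with $\omega$, and for each path the sets $\{t:u(t)\in N_\pm(\omega)\}$ are closed.
\end{description}
A pair $(u,\omega)$ is \emph{admissible} if $0\le\omega<\omega_*$, $u(0)\in N_-(\omega)$ and $u(\tau)\in N_+(\omega)$. It is \emph{reduced} if in addition
\[
\tau\le\ell,\qquad W(u(t))>\omega\ \text{ for all }t\in(0,\tau).
\]
Let $\Lambda(\ell)$ be the infimum of \eqref{F} over all admissible pairs. The proof of the next lemma uses only (P) and $W\ge0$, and we shall apply it again in infinite dimension.

\begin{lemma}\label{key}
{\rm(a)} If $(u,\omega)$ is admissible and $F_\ell(u,\omega)<\omega_*\ell$, there is a reduced pair $(\tilde u,\tilde\omega)$, with $\tilde u$ a subarc of $u$, such that $F_\ell(\tilde u,\tilde\omega)\le F_\ell(u,\omega)$.

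{\rm(b)} A reduced minimizer satisfies $\frac12|\dot u|^2=W(u)-\omega$ a.e.

{\rm(c)} Let $(u,\omega)$ be a reduced minimizer. If $\omega>0$ and there are vectors $\xi_\pm$ such that
\[
u(0)+s\xi_-\in N_-(\omega-s),\qquad u(\tau)+s\xi_+\in N_+(\omega-s)
\]
for all small $s>0$, then $\tau=\ell$.
\end{lemma}

\begin{proof}
(a) The function $\lambda(s)=|\{t:W(u(t))>s\}|$ is nonincreasing and right continuous, and tends to $0$ at infinity. Let $\tilde\omega$ be the least $s\ge\omega$ with $\lambda(s)\le\ell$. Then
\[
F_\ell(u,\tilde\omega)-F_\ell(u,\omega)=\int_\omega^{\tilde\omega}(\ell-\lambda(s))\,ds\le0 .
\]
In particular $\tilde\omega\ell\le F_\ell(u,\tilde\omega)<\omega_*\ell$. Let $t_-$ be the last time at which $u\in N_-(\tilde\omega)$, and $t_+$ the first later time at which $u\in N_+(\tilde\omega)$. On $(t_-,t_+)$ we have $W(u)>\tilde\omega$, so $t_+-t_-\le\lambda(\tilde\omega)\le\ell$. Take for $\tilde u$ the restriction of $u$ to $[t_-,t_+]$.

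(b) Let $K$ and $P$ be the integrals of $\frac12|\dot u|^2$ and $W(u)-\omega$ over a subinterval. Stretching this subinterval by a factor $s>0$ gives an admissible pair and changes $K+P$ into $K/s+sP$. Hence $K=P$ for every subinterval.

(c) Prolong $u$ by the two segments corresponding to $0\le s\le\eps$, each traversed at constant speed in time $\sqrt\eps$. The new path $\tilde u$ is admissible at the level $\omega-\eps$. On the segments the kinetic energy is $O(\eps)$ and $(W-\omega+\eps)^+\le\eps$. Therefore
\[
0\le F_\ell(\tilde u,\omega-\eps)-F_\ell(u,\omega)\le-\eps(\ell-\tau)+O(\eps^{3/2}),
\]
and $\tau\ge\ell$.
\end{proof}

\noindent Step 1. \emph{$\Lambda(\ell)<\omega_*\ell$ and $\Lambda(\ell)\le c_0$.}
Traverse a curve $\Gamma$ from $a_-$ to $a_+$ with speed $(2(W-\omega)^++\eps)^{1/2}$ and let $\eps\to0$. This gives
\[
\Lambda(\ell)\le\omega\ell+\int_\Gamma\sqrt{2(W-\omega)^+}\,ds,
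\]
and the first inequality follows from $2\ell>T_0$. For the second, restrict $v\in\X$ to $[-R,R]$, join its ends to $a_\pm$ by segments in unit time, take $\omega=0$, and let $R\to\infty$.

\smallskip\noindent Step 2. \emph{There is a reduced minimizer.}
By Lemma \ref{key}(a) there is a minimizing sequence of reduced pairs $(u_n,\omega_n)$. Extend $u_n$ to $[0,\ell]$ by its final value, which does not change $F_\ell$. Since $u_n(0)\in\Omega$, the sequence is bounded in $H^1$. Along a subsequence $u_n\to u$ uniformly and weakly in $H^1$, and $\omega_n\to\omega\le\Lambda(\ell)/\ell<\omega_*$. The pair $(u,\omega)$ is admissible and, by lower semicontinuity, minimizing. Apply Lemma \ref{key}(a) once more.

\smallskip\noindent Step 3. \emph{Definition of $u^T$.}
Let $(u,\omega_T)$ be a reduced minimizer. By continuity $W(u(0))=W(u(\tau))=\omega_T$, and by Lemma \ref{key}(b) $u$ is Lipschitz. If $W\in C^1$, variations with compact support show that $u$ solves \eqref{system} in $(0,\tau)$, and by (b) $\dot u$ vanishes at both ends. In this case (c) shows that $\tau<\ell$ is possible only if $W_u$ vanishes at one of the endpoints.

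If $\tau<\ell$, let the path rest for a time $\ell-\tau$ at one endpoint, chosen to be a critical point when $W\in C^1$. The path is now defined on $[0,\ell]$. Let $u^T$ be its even $T$-periodic extension. It satisfies (i), and it solves \eqref{system} when $W\in C^1$. Modulo $T$, the set $\{t:u^T(t)\in N_-(\omega_T)\}$ is a point or a proper interval, so the minimal period is $T$. Finally
\[
\omega_T\ell\le J_{(0,\ell)}(u^T)=\Lambda(\ell)\le c_0 .
\]

\smallskip\noindent Step 4. \emph{The limit $T\to+\infty$.}
Let $\Omega\subset B_{R_0}(0)$. By \eqref{sigma} there is $R$ with $\int_{R_0}^R\sqrt2\,\sigma>c_0$. For large $T$ we then have
\[
\int_{R_0}^R\sqrt{2(\sigma^2-\omega_T)^+}\,dr>c_0\ge\int_0^\ell\sqrt{2(W(u^T)-\omega_T)}\,|\dot u^T|\,dt,
\]
so that $|u^T|\le R$. Since $\omega_T\to0$, $u^T(0)\in\Omega$ and $u^T(\ell)\notin\Omega$, (iii) follows. Joining the ends of $u^{T_j}|_{[0,T_j/2]}$ to $a_\pm$ by segments in unit time, we obtain a minimizing sequence for $J_\R$ on $\X$. Proposition \ref{compact}(b) concludes the proof.\qed

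\section{The proof of Theorem \ref{T2}}\label{s3}

Call $v\in\X$ \emph{normalized} if $|v(0)-a_-|=|v(0)-a_+|$. Each $v\in\X$ has a normalized translate. The sets $\M_\pm$ are translation invariant, because the translates of a map in $\X$ form a connected subset of $L^\infty$. Let
\[
d=\min\{\dist(\M_-,\M_+),|a_+-a_-|\},
\]
and let $q_0>0$ be smaller than the distance between any two zeros of $W$. By Proposition \ref{compact}, and with its notation, we can fix $\omega_*\in(0,\eps_{q_0}]$ such that
\begin{equation}\label{near}
\W(v)\le\omega_*\quad\Longrightarrow\quad\dist(v,\M)\le d/4 .
\end{equation}
For $0\le\omega<\omega_*$ we now set
\[
N_\pm(\omega)=\{v\in\X:\W(v)\le\omega,\ \dist(v,\M_\pm)\le d/4\}.
\]

\begin{lemma}\label{closed}
{\rm(a)} If $v\in\X+L^2$ and $J_\R(v)<\infty$, then $v\in\X$.

{\rm(b)} Let $v_n\in N_+(\omega_n)$, $\omega_n\to\omega<\omega_*$, and $v_n\to v$ in $L^2_{\rm loc}$. If $v\in\X+L^2$, or if the $v_n$ are normalized, then $v\in N_+(\omega)$. The same holds for $N_-$.
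\end{lemma}

\begin{proof}
In (a), $v$ differs from an element of $\X$ by a map in $H^1(\R;\R^m)$, which vanishes at infinity.

In (b) the convergence is locally uniform and $J_\R(v)\le c_0+\omega$. If the $v_n$ are normalized, Proposition \ref{compact}(a) gives $|v(y)-a_\pm|\le q_0$ for large $\pm y$. As $v$ is uniformly continuous and $W(v)\in L^1$, it follows that $v(\pm\infty)=a_\pm$. So $v\in\X$ in both cases.

Take $\bar u_n\in\M_+$ with $\limsup\|v_n-\bar u_n\|_{L^\infty}\le d/4$, and $r_n$ such that $\bar u_n(\cdot+r_n)$ is normalized. If $r_n$ were unbounded, a subsequence of $\bar u_n$ would converge locally to $a_-$ or to $a_+$. Then $v$ would stay within $d/4$ of this point, which is impossible. Hence, by Proposition \ref{compact}(b), a subsequence of $\bar u_n$ converges uniformly to some $\bar u\in\M$. We have $\bar u\in\M_+$ by $\mathbf H_3$, and $\|v-\bar u\|_{L^\infty}\le d/4$.
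\end{proof}

A path is now a map $u:[0,\tau]\times\R\to\R^m$ with $u(0)\in\X$ and $u-u(0)\in H^1((0,\tau);L^2)$. By Lemma \ref{closed}, $x\mapsto\W(u(x))$ is lower semicontinuous and (P) holds for $\W$. We define $F_\ell$, $\Lambda(\ell)$, admissible pairs and reduced pairs as before, with $\W$ and $\|u_x\|$ in place of $W$ and $|\dot u|$. Lemma \ref{key} remains valid. Set $\ell=L/2$ and $e(u)=\frac12|\nabla u|^2+W(u)$.

\smallskip\noindent Step 1. \emph{$\Lambda(\ell)=o(\ell)$ as $\ell\to\infty$.}
Let $0<\omega<\omega_*$. Cutting off the tails of two maps in $\M_-$ and $\M_+$, we find $v_\pm\in N_\pm(\omega)$ such that $v_+-v_-$ has compact support. The segment from $v_-$ to $v_+$ gives $\Lambda(\ell)\le\omega\ell+C_\omega$, which proves the claim. We fix $L_0$ so that $\Lambda(\ell)<\omega_*\ell$ for $L\ge L_0$.

\smallskip\noindent Step 2. \emph{There is a reduced minimizer with $|u|\le M$.}
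As in \cite{FGN}, let $\Pi$ be the projection onto the ball $\{|z|\le M\}$. By $\mathbf H_2$ we have $J_\R(\Pi v)\le J_\R(v)$ for $v\in\X$, with strict inequality if $\sup|v|>M$. Thus $\Pi$ fixes the elements of $\M$. Being $1$-Lipschitz, it maps $N_\pm(\omega)$ into itself and does not increase $F_\ell$.

We may therefore take a minimizing sequence of reduced pairs $(u_n,\omega_n)$ with $|u_n|\le M$ and $u_n(0)$ normalized. Extend $u_n$ to $[0,\ell]$ by its final value. Then
\[
\int_0^\ell\!\!\int_\R e(u_n)\le F_\ell(u_n,\omega_n)+c_0\ell .
\]
Along a subsequence $\omega_n\to\omega<\omega_*$, $u_n\rightharpoonup u$ in $H^1((0,\ell)\times(-R,R))$ for all $R$, and $\partial_xu_n\rightharpoonup u_x$ in $L^2((0,\ell)\times\R)$. By compactness of traces, $u_n(x)\to u(x)$ in $L^2_{\rm loc}$ for every $x\in[0,\ell]$. Lemma \ref{closed} gives first $u(0)\in N_-(\omega)$, so that $u$ is a path, and then $u(\ell)\in N_+(\omega)$. It also gives $\W(u(x))\le\liminf\W(u_n(x))$. By Fatou's lemma $(u,\omega)$ is a minimizer. We reduce it by Lemma \ref{key}(a), and denote by $[0,\tau]$ the resulting interval.

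\smallskip\noindent Step 3. \emph{$u$ extends to a solution in $\R^2$.}
Let $\varphi\in C_c^\infty((0,\tau)\times\R;\R^m)$. By lower semicontinuity, $\W(u(x))-\omega$ has a positive lower bound on each compact subset of $(0,\tau)$. Moreover, for $|s|\le1$,
\[
J_\R(u(x)+s\varphi(x))\ge(1-C|s|)J_\R(u(x))-C|s| .
\]
Hence for small $s$ the positive part can be dropped in $F_\ell(u+s\varphi,\omega)$, and
\begin{equation}\label{weak}
\int_0^\tau\!\!\int_\R\big(\nabla u\cdot\nabla\varphi+W_u(u)\cdot\varphi\big)=0 .
\end{equation}

To obtain the Neumann condition set, using Lemma \ref{key}(b),
\[
f(t)=\int_0^t(\W(u(x))-\omega)\,dx=\frac12\int_0^t\|u_x\|^2dx .
\]
Since $W_{uu}$ is bounded on $\{|z|\le M\}$, for $0\le s\le1$ we have
\[
\W\big((1-s)u(0)+su(t)\big)\le(1-s)\W(u(0))+s\W(u(t))+C\|u(t)-u(0)\|^2 .
\]
Here $\W(u(0))\le\omega$ and $\|u(t)-u(0)\|^2\le2tf(t)$. Replacing $u$ on $[0,t]$ by the affine interpolation of its end values does not increase the kinetic term. By minimality,
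\[
f(t)\le\frac t2f'(t)+2Ct^2f(t)\qquad\text{for a.e. }t .
\]
Thus $tf'\ge\frac32f$ near $0$. So $t^{-3/2}f(t)$ is nondecreasing there, and $f(t)=O(t^{3/2})$. Consequently $t^{-1}\int_0^t\|u_x\|\,dx\to0$ as $t\to0$. The same holds at $x=\tau$.

Given $\varphi\in C_c^\infty(\R^2;\R^m)$, use $\min\{1,x/t,(\tau-x)/t\}\varphi$ in \eqref{weak} and let $t\to0$. We find that \eqref{weak} holds for $\varphi$. Hence the even $2\tau$-periodic extension of $u$ is a weak solution of \eqref{elliptic}. By elliptic regularity, every weak solution in $\R^2$ with $|u|\le M$ is classical and satisfies
\begin{equation}\label{C2}
|\nabla u|\le C^*,\qquad\|u\|_{C^{2,1/2}(\R^2)}\le C^*,
\end{equation}
where $C^*$ depends only on $W$ and $M$.

\smallskip\noindent Step 4. \emph{$\tau=\ell$ and $\omega>0$.}
We use the unique continuation theorem \cite{Ar}: a map $\zeta\in C^2(\R^2;\R^m)$ that satisfies $|\Delta\zeta|\le C|\zeta|$ and vanishes on a nonempty open set is identically zero. It has the following consequence.
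\begin{description}
\item[(U)] If $w$ is a bounded solution of \eqref{elliptic}, $w_x(x_0)=0$, and $w(x_0)$ solves \eqref{system}, then $w$ does not depend on $x$.
\end{description}
Indeed $w_{xx}(x_0)=0$, so we can take $\zeta=w-w(x_0)$ on one side of the line $x=x_0$ and $\zeta=0$ on the other.

Since $u(0)\ne u(\tau)$, neither of these maps solves \eqref{system}. So there is $\xi_-\in C_c^\infty(\R;\R^m)$ with $\W(u(0)+s\xi_-)\le\omega-s$ for small $s>0$. In particular $\omega>0$. For small $s$ the map $u(0)+s\xi_-$ has distance greater than $d/4$ from $\M_+$, and therefore lies in $N_-(\omega-s)$. The same argument applies to $u(\tau)$, and Lemma \ref{key}(c) gives $\tau=\ell$.

Set $u^L=u$ and $\omega_L=\omega$. We have $u^L(x)\in N_-(\omega_L)$ only for $x\in L\mathbb Z$, and
\begin{equation}\label{energy}
\omega_L\ell\le E_{(0,\ell)}(u^L)=\Lambda(\ell).
\end{equation}
This proves (i). Together with Step 1 and Proposition \ref{compact}(b) it proves (iv).

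\smallskip\noindent Step 5. \emph{The Hamiltonian identities.}
The stress-energy tensor $S=S(u)$ is the symmetric matrix with entries
\[
S_{11}=e(u)-|u_x|^2,\qquad S_{12}=-u_x\cdot u_y,\qquad S_{22}=e(u)-|u_y|^2 .
\]
For any solution of \eqref{elliptic} a direct computation (see \cite{Al}) gives
\begin{equation}\label{div}
\partial_xS_{11}+\partial_yS_{12}=0,\qquad\partial_xS_{12}+\partial_yS_{22}=0,\qquad S_{11}+S_{22}=2W(u).
\end{equation}
On a vertical strip of finite width we have $e(u)\in L^1$. The first derivatives of $u$ solve a linear system with bounded coefficients, so Caccioppoli's inequality shows that $D^2u$, and with it $W_u(u)=\Delta u$, is in $L^2$ of the strip. Thus $e(u)$ and $S$ are in $W^{1,1}$ of the strip. In particular $J_\R(u(x))<\infty$, and hence $u(x)\in\X$, for every $x$. Periodicity and \eqref{C2} now give (ii).

By \eqref{div}, the integrals $\int_\R S_{11}dy$ and $\int_\R S_{12}dy$ do not depend on $x$, and $\int_0^LS_{22}dx$ does not depend on $y$. Their values follow from Lemma \ref{key}(b), from $u_x(0)=0$, and from the integrability of $S_{22}$:
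\begin{equation}\label{ham}
\int_\R S_{11}\,dy=c_0+\omega_L,\qquad\int_\R S_{12}\,dy=0,\qquad\int_0^LS_{22}\,dx=0 .
\end{equation}
The first two identities are (iii).\qed

\section{The proof of Theorem \ref{T3}}\label{s4}

In this section a \emph{solution} is a solution of \eqref{elliptic} in $\R^2$ with $|u|\le M$, and $z=(x,y)$. Condition $\mathbf H_4$ persists if $r_0$ is decreased, so we assume $r_0<\frac12|a_+-a_-|$. Note that in $B_{r_0}(a_\pm)$ the potential increases strictly along the rays from $a_\pm$. Define the nonincreasing function
\[
\phi(R)=\inf\big(\{r\in(0,r_0]:\mu(r)>2r_0^2/R^2\}\cup\{r_0\}\big).
\]
If $\phi(R)>r$, then $R^2\le2r_0^2/\mu(r)$. Hence $\phi(R)\to0$ as $R\to\infty$ and, by Fubini's theorem,
\begin{equation}\label{dini}
\int_1^\infty\phi(R)^2\frac{dR}R\le\int_0^{r_0}r\log^+\frac{2r_0^2}{\mu(r)}\,dr<\infty .
\end{equation}

\subsection{Basic lemmas}

We first show that \eqref{dini} bounds the Dirichlet integral in vertical cones.

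\begin{lemma}\label{cone}
Let $u$ be a solution.

{\rm(a)} If $a\in\{a_-,a_+\}$ and $|u-a|\le r_0$ in $B_{2R}(z)$, then $|u-a|\le\phi(R)$ in $B_R(z)$, and $\int_{B_{R/2}(z)}|\nabla u|^2\le C\phi(R)^2$.

{\rm(b)} Let $A\ge1$, and assume that $|u-a_\pm|\le r_0$ for $\pm y\ge A(1+|x|)$. Then
\[
\int_{K_R}|\nabla u|^2\le\delta(R),\qquad K_R=\{|y|\ge R+2A|x|\},\quad R\ge0,
\]
where $\delta$ is a finite function, depending only on $W$, $M$ and $A$, that tends to $0$ at infinity.
\end{lemma}

\begin{proof}
(a) We have
\begin{equation}\label{sub}
\Delta|u-a|^2=2|\nabla u|^2+2W_u(u)\cdot(u-a).
\end{equation}
Let $z'\in B_R(z)$ and $\mu(r)>2r_0^2/R^2$. The function $|u-a|^2-r^2-r_0^2|\cdot-z'|^2/R^2$ is negative on $\partial B_R(z')$, and has positive Laplacian wherever it is positive. So it is nonpositive at $z'$, which proves the first claim. For the second, integrate \eqref{sub} against a nonnegative cut-off function that is supported in $B_R(z)$, equals $1$ on $B_{R/2}(z)$, and has Laplacian $O(R^{-2})$.

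(b) Let $2^k\ge4A$ and $R_k=2^k/(16A)$. Part (a) applies, with $R=R_k$, at every point of $K_0\cap\{2^k\le|y|\le2^{k+1}\}$. This set is covered by $C(A)$ discs of radius $R_k/2$ centered in it, so its Dirichlet integral is at most $C\phi(R_k)^2$. These numbers are summable by \eqref{dini}. On the remaining bounded part of $K_0$ use \eqref{C2}.
\end{proof}

The difference of two minimal connections need not be in $L^2$. For this reason the next comparison map interpolates across a cone and not across a strip.

\begin{lemma}\label{bound}
Each $\bar u\in\M$ satisfies $\int|y||\bar u'|^2<\infty$. Moreover, for all $\ell$,
\[
\Lambda(\ell)\le\Lambda_\infty:=\inf_{\mathcal A}E_\R<\infty .
\]
\end{lemma}

\begin{proof}
A map $\bar u\in\M$ is a solution independent of $x$, and $W(\bar u)=\frac12|\bar u'|^2$. Lemma \ref{cone} gives the first claim, and also $|\bar u(y)-a_\pm|\le\phi(|y|/4)$ for large $\pm y$.

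Choose $\bar u_\pm\in\M_\pm$ and a smooth $v_0\in\X$ that equals $a_\pm$ for $\pm y\ge1$. Define
\[
U(x,y)=v_0(y)+\min\Big\{1,\frac{|x|}{1+|y|}\Big\}\big(\bar u_\pm(y)-v_0(y)\big),\qquad\pm x\ge0 .
\]
Then $U(x)\to\bar u_\pm$ uniformly as $x\to\pm\infty$, and $U=\bar u_\pm$ outside $G=\{|x|<1+|y|\}$. Therefore $E_\R(U)\le\int_Ge(U)$. For large $|y|$ the monotonicity of $W$ along rays gives $W(U)\le W(\bar u_\pm)$, so that
\[
e(U)\le C\big(|\bar u_-'|^2+|\bar u_+'|^2+y^{-2}\phi(|y|/4)^2\big).
\]
By the first claim and \eqref{dini} this is integrable on $G$. Thus $U\in\mathcal A$.

Finally, for any $U\in\mathcal A$ and $\omega\in(0,\omega_*)$ there are $x_-<x_+$ with $U(x_\pm)\in N_\pm(\omega)$. Hence $\Lambda(\ell)\le\omega\ell+E_\R(U)$, and we let $\omega\to0$.
\end{proof}

We shall use \eqref{div} in the following form. Let $w$ be a solution and $\xi$ a locally Lipschitz vector field with $|\xi|\le C(1+|z|)$. If $e(w)$ is integrable on the support of $\xi$, and $S(w):D\xi\in L^1$, then
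\begin{equation}\label{stress}
\int_{\R^2}S(w):D\xi=0 .
\end{equation}
Indeed, cutting $\xi$ off between $|z|=R$ and $|z|=2R$ produces an error bounded by a constant times the integral of $e(w)$ over $\operatorname{supp}\xi\setminus B_R$.

\begin{lemma}\label{graph}
There are $L_1\ge L_0$ and $A\ge1$ with this property: for $L\ge L_1$ and $x_0\in\R$ there is $h(x_0)=h^L(x_0)\in\R$ such that
\[
|u^L(x,y)-a_\pm|\le r_0\qquad\text{for }\pm(y-h(x_0))\ge A(1+|x-x_0|).
\]
\end{lemma}

\begin{proof}
Let $h_-(x)$ be the least $y$ with $|u^L(x,y)-a_-|=r_0/2$, and $h_+(x)$ the greatest $y$ with $|u^L(x,y)-a_+|=r_0/2$. We claim that there are $Y$ and $L_1$ such that
\begin{equation}\label{width}
h_+(x)-h_-(x)\le Y,\qquad x\in\R,\ L\ge L_1 .
\end{equation}
Otherwise there are $L_n\to\infty$ and horizontal translates $u_n$ of $u^{L_n}$ for which $h_+(0)-h_-(0)\to\infty$. By \eqref{energy} and Lemma \ref{bound}, $E_I(u_n)\le2\Lambda_\infty$ for each interval $I$ with $|I|\le L_n$. So there is a bounded sequence $s_n$ with $\W(u_n(s_n))\le\omega_*/2$. Translate in $y$ so that $u_n(s_n)$ is normalized. Along a subsequence $s_n\to s$, one of the numbers $h_\pm(0)$, call it $y_n$, diverges, and
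\[
u_n\to u_\infty,\qquad u_n(\cdot,y_n+\cdot)\to w\qquad\text{in }C^2_{\rm loc}.
\]
By Lemma \ref{closed}(b), $u_\infty(s)\in\X$. Since $\partial_xu_\infty\in L^2(\R^2)$, Lemma \ref{closed}(a) gives $J_\R(u_\infty(x))\ge c_0$ for all $x$. As $|y_n|\to\infty$, for each $R$ we have
\[
2Rc_0+\int_{-R}^R\!\int_\R e(w)\le\int_{-R}^R\!\int_\R\big(e(u_\infty)+e(w)\big)\le\liminf_n\int_{-R}^R\!\int_\R e(u_n)\le2Rc_0+2\Lambda_\infty .
\]
Thus $e(w)\in L^1(\R^2)$, and \eqref{stress} with $\xi=z$ gives $W(w)\equiv0$. But $w(0,0)$ is at distance $r_0/2$ from $a_-$ or from $a_+$. This contradiction proves \eqref{width}.

Choose $h(x)$ so that $u^L(x,h(x))$ is equidistant from $a_-$ and $a_+$. The common distance exceeds $r_0$. If $|x-x'|\le r_0/(2C^*)$, then \eqref{C2} shows that both $h(x)$ and $h(x')$ lie in $[h_-(x),h_+(x)]$. Therefore $|h(x)-h(x_0)|\le Y(1+2C^*|x-x_0|/r_0)$ for all $x$, and the lemma follows from \eqref{width}.
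\end{proof}

We now bound the oscillation of $h$. Fix a smooth function $\kappa$ with $\kappa=0$ on $(-\infty,-1]$ and $\kappa=1$ on $[1,\infty)$. With $A$ from Lemma \ref{graph}, set
\[
\chi(x,y)=\kappa\Big(\frac{x}{1+|y|/(4A)}\Big),\qquad D=\Big\{|x|\le1+\frac{|y|}{4A}\Big\},\qquad z^\perp=(y,-x).
\]
The gradient of $\chi$ is supported in $D$, and $|z||\nabla\chi|\le C$. Hence, if $e(w)\in L^1(D)$, we can define
\begin{equation}\label{I}
\mathcal I(w)=\int_D\nabla\chi\cdot S(w)z^\perp,\qquad\text{and}\qquad|\nabla\chi\cdot S(w)z^\perp|\le Ce(w).
\end{equation}
Observe also that
\begin{equation}\label{DK}
D\cap\{|y|\ge2R+4A\}\subset K_R .
\end{equation}

\begin{lemma}\label{moment}
Let $L\ge L_1$. For all $x_0\in\R$ and $R\ge0$,
\begin{equation}\label{tail}
\int_{K_R}e\big(u^L(x_0+\cdot,h(x_0)+\cdot)\big)\le(1+A)\delta(R).
\end{equation}
There is $\bar y_L\in\R$ such that, for all $(x_0,y_0)\in\R^2$,
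\begin{equation}\label{center}
\mathcal I\big(u^L(x_0+\cdot,y_0+\cdot)\big)=(c_0+\omega_L)(\bar y_L-y_0).
\end{equation}
Moreover $|h(x_0)-\bar y_L|\le C_h$, with $C_h$ independent of $x_0$ and $L$.
\end{lemma}

\begin{proof}
Let $u=u^L(x_0+\cdot,h(x_0)+\cdot)$. Lemma \ref{cone}(b) applies to $u$. For large $|y|$, the horizontal section of $K_0$ at height $y$ contains at least $|y|/(2AL)$ periods. Since $e(u)=S_{22}+|u_y|^2$, the last identity in \eqref{ham} gives
\[
\int_0^L\!\!\int_\R|y|\,e(u)=\int_0^L\!\!\int_\R|y||u_y|^2<\infty .
\]
By periodicity, $e(u)$ is then integrable on every set $\{|x|\le C(1+|y|)\}$. These bounds depend on $L$. They serve only to justify the three uses of \eqref{stress} that follow.

First take $\xi=\big(0,\sgn(y)(|y|-R-2A|x|)^+\big)$. We obtain
\[
\int_{K_R}S_{22}=2A\int_{K_R}\sgn(xy)S_{12}\le A\int_{K_R}|\nabla u|^2,
\]
and \eqref{tail} follows.

Next take $\xi=\zeta z^\perp$ with a scalar function $\zeta$. As $S$ is symmetric, $S:D\xi=\nabla\zeta\cdot Sz^\perp$. If $\zeta=\zeta(x)$ has compact support in $\R$, then \eqref{stress} and \eqref{ham} show that $\int yS_{11}(u^L)\,dy$ is equal to a constant for a.e.\ $x$. We write this constant as $(c_0+\omega_L)\bar y_L$.

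Finally apply \eqref{stress} to $w=u^L(x_0+\cdot,y_0+\cdot)$ with $\zeta=\chi-\kappa(x)$, which vanishes outside $D$. Using \eqref{ham} we get
\[
\mathcal I(w)=\int_\R\kappa'(x)\int_\R\big(yS_{11}(w)-xS_{12}(w)\big)dy\,dx=(c_0+\omega_L)(\bar y_L-y_0).
\]
For $y_0=h(x_0)$ the left side is bounded independently of $x_0$ and $L$, by \eqref{I}, \eqref{DK}, \eqref{tail} and \eqref{C2}. This proves the last claim.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T3}}

Translate $u^L$ in $y$ so that $\bar y_L=0$. By Lemmas \ref{graph} and \ref{moment}, $|u^L-a_\pm|\le r_0$ for $\pm y\ge A+C_h$. Lemma \ref{cone}(a) then gives
\begin{equation}\label{decay}
|u^L(x,y)-a_\pm|\le\phi(|y|/4),\qquad\pm y\ge2(A+C_h),\ x\in\R,\ L\ge L_1,
\end{equation}
which proves (i).

Let $\mathcal K$ be the closure in $C^2_{\rm loc}$ of $\{u^L(x_0+\cdot,\cdot):L\ge L_1,\ x_0\in\R\}$. It is a compact set of solutions, invariant under horizontal translations, and its elements satisfy \eqref{decay}. By \eqref{decay}, \eqref{C2} and interpolation, convergence in $\mathcal K$ implies convergence in $C^2([-l,l]\times\R)$ for all $l$. By Fatou's lemma, $E_I$ is lower semicontinuous on $\mathcal K$.

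By \eqref{DK}, \eqref{tail} and $|h|\le C_h$, the integral of $e(w)$ over $D\cap\{|y|\ge R\}$ tends to $0$ as $R\to\infty$, uniformly for $w\in\mathcal K$. So $\mathcal I$ is continuous on $\mathcal K$, and by \eqref{center} it vanishes there. For $w(x,y)=\bar u(y)$ with $\bar u\in\M$ we have $S_{11}=|\bar u'|^2$ and $S_{12}=S_{22}=0$, hence $\mathcal I(w)=\int y|\bar u'|^2$. We conclude that
\begin{equation}\label{zero}
w\in\mathcal K,\quad E_\R(w)=0\quad\Longrightarrow\quad w(x,y)=\bar u(y)\ \text{ with }\bar u\in\M^0 .
\end{equation}

Let $L_j=2\ell_j\to\infty$ and $u_j=u^{L_j}$. We locate a transition by a counting argument of the type used in \cite{Sm2}. Set
\[
Z_j=\{x\in[0,\ell_j]:\dist(u_j(x),\M)\ge d/3\}.
\]
By \eqref{C2} and \eqref{near}, each point of $Z_j$ is the center of an interval of fixed length on which $\W(u_j)>\omega_*$. This interval is contained in $(0,\ell_j)$. Since $E_{(0,\ell_j)}(u_j)\le\Lambda_\infty$, the set $Z_j$ is covered by a bounded number of intervals of fixed length. Along a subsequence it therefore splits into a fixed number of clusters, with bounded diameters and diverging mutual distances.

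The distance of $Z_j$ from $0$ also diverges. Indeed, any limit $w$ of $u_j$ has $w_x(0)=0$ and $w(0)\in\M$, so that $w(x)\in\M$ for all $x$ by (U). The same is true at $\ell_j$.

On each interval of $[0,\ell_j]\setminus Z_j$, the map $u_j(x)$ stays within $d/3$ of just one of the sets $\M_\pm$. This set is $\M_-$ at $x=0$ and $\M_+$ at $x=\ell_j$. So some cluster has $\M_-$ on its left and $\M_+$ on its right. Take $x_j$ in this cluster. Along a subsequence $u_j(x_j+\cdot,\cdot)\to u^H\in\mathcal K$, and
\[
\dist(u^H(x),\M_\pm)\le d/3\ \text{ for large }\pm x,\qquad E_\R(u^H)\le\liminf_j\Lambda(\ell_j)\le\Lambda_\infty .
\]
Every limit of $u^H(s+\cdot,\cdot)$ as $s\to\pm\infty$ has zero renormalized energy. By \eqref{zero},
\[
\lim_{x\to\pm\infty}\dist(u^H(x),\M_\pm\cap\M^0)=0 .
\]
Hence $u^H\in\mathcal A$, and $E_\R(u^H)=\Lambda_\infty=\lim_j\Lambda(\ell_j)$. This proves (ii).

Assume now that $\M^0$ is finite. Since $x\mapsto u^H(x)$ is continuous in $L^\infty$, it has uniform limits $\bar u_\pm\in\M_\pm\cap\M^0$. By what we have just proved,
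\[
\limsup_jE_{(0,\ell_j)\setminus(x_j-N,x_j+N)}(u_j)\le\Lambda_\infty-E_{(-N,N)}(u^H)\to0\qquad\text{as }N\to\infty .
\]
Let $s_j\in[0,\ell_j]$ and $|s_j-x_j|\to\infty$. By this estimate and the symmetry of $u_j$ about $0$ and $\ell_j$, every limit of $u_j(s_j+\cdot,\cdot)$ has zero renormalized energy. So $\dist(u_j(s_j),\M^0)\to0$ by \eqref{zero}.

Thus, given a small $\eps>0$, for $N$ large and then $j$ large the map $u_j(x)$ is within $\eps$ of $\M^0$ on $[0,x_j-N]$ and on $[x_j+N,\ell_j]$. By continuity the nearest element of $\M^0$ is constant on each of these intervals. By the convergence at $x_j\pm N$, it is $\bar u_-$ on the first and $\bar u_+$ on the second. Together with the convergence on $[x_j-N,x_j+N]$, this proves (iii).\qed

\section{The proof of Theorem \ref{T4}}\label{s5}

\noindent Step 1. \emph{The potential.}
For a smooth potential, two minimal connections with $v(s)=\tilde v(s)$ for some $s$ coincide. Indeed, exchanging their parts after $s$ gives two more minimizers. These are $C^2$, so $v'(s)=\tilde v'(s)$.

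Start from a smooth potential that is even in $u_2$, satisfies \eqref{W} and \eqref{local}, and is constant outside a disc. Add a large multiple of a nonnegative radial bump function supported in $B_{1/4}(0)$ and positive at $0$. Paths that avoid this disc are not affected, so no minimal connection is contained in the axis $u_2=0$. Comparing a minimal connection with its mirror image, we see that it never meets the axis. Fix one, $\bar u_+$, with positive second component, and let $\bar u_-$ be its mirror image.

Let $N$ exceed the sup norm of all minimal connections. Add a second smooth nonnegative function, even in $u_2$, that is positive exactly on the open set
\[
\{|u_1|<\tfrac14,\ |u_2|<N\}\setminus\big(\bar u_-(\R)\cup\bar u_+(\R)\big).
\]
Call the result $W$. It satisfies $\mathbf H_2$, and $c_0$ has not changed. A minimal connection for $W$ is minimal for the previous potential and avoids this open set. So it meets $\bar u_-(\R)$ or $\bar u_+(\R)$, and is a translate of $\bar u_-$ or $\bar u_+$.

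For small $r_0$ we have $\mu(r)\ge\frac r2g'(\frac r2)$, so that $|\log\mu(r)|\le Cr^{-\beta}$. If $\beta<2$, then $\mathbf H_4$ holds and Theorem \ref{T3} gives a double layer.

From now on let $\beta\ge2$, and suppose that $u$ is a double layer. Changing $x$ into $-x$ if necessary, we may assume that $u(x)$ tends to a translate of $\bar u_\pm$ as $x\to\pm\infty$. We use the Phragm\'en--Lindel\"of principle in this form: in a half-plane, a quadrant or a strip, a subharmonic function that is bounded above, and is nonpositive at all boundary points but at most one, is nonpositive.

\smallskip\noindent Step 2. \emph{Decay in $y$.}
The function $p(y)=(\log y)^{-1/\beta}$ satisfies $\frac12(p')^2=g(p)$ and $p''=g'(p)$. Fix $y_0>1$ so large that $g$ is convex on $[-p(y_0),p(y_0)]$. Set $w=u_2$. After a vertical translation we have, for $y\ge y_0$,
\[
|w|\le p(y_0),\qquad\Delta w=g'(w),\qquad\Delta(u_1-1)=u_1-1 .
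\]
The functions $(\pm w-p)^+$ are subharmonic for $y>y_0$ and vanish for $y=y_0$. Hence $|w|\le p(y)$, and consequently $|\Delta w|+g(w)\le Cy^{-2}$. The gradient estimate on discs of radius $y/2$ gives $|\nabla w|\le C/y$. By \eqref{local} and comparison, $u_1-1$ and its gradient decay exponentially as $y\to+\infty$, and so do $u-a_-$ and its gradient as $y\to-\infty$. Thus, uniformly in $x$,
\begin{equation}\label{edecay}
e(u)\le C(1+y)^{-2}\ \text{ for }y\ge0,\qquad e(u)\le Ce^{y}\ \text{ for }y\le0 .
\end{equation}

\smallskip\noindent Step 3. \emph{Behavior at large scales.}
Let $w_R(z)=w(Rz)/p(R)$, and let $\theta\in(0,\pi)$ be the polar angle of $z$. We claim that, as $R\to\infty$,
\begin{equation}\label{blow}
w_R\to1-\frac{2\theta}\pi\quad\text{in }C^1_{\rm loc}(\{y>0\}).
\end{equation}
All limits in this step are locally uniform. Since $p(Ry)/p(R)\to1$, we have $\limsup|w_R|\le1$.

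The function $w(x,y_0)$ has a positive limit as $x\to+\infty$. So there are $X$ and $b>0$ with $w(x,y_0)\ge p(y_0+b)$ for $x\ge X$. In the quadrant $\{x>X,\ y>y_0\}$ the function $(p(y+b)-w)^+$ is subharmonic and at most $2p(y)$, and it vanishes on the horizontal side. Let $(\varrho,\vartheta)$ be polar coordinates centered at $(X,y_0)$. For every $t>y_0$,
\[
(p(y+b)-w)^+\le\frac{4\vartheta}\pi\,p(t)+2p(y_0)\,\frac{t\sin\vartheta}\varrho .
\]
Indeed, the right side is harmonic and nonnegative. On the vertical side its first term is at least $2p(y)$ where $\varrho\ge t$, and its second term is at least $2p(y)$ where $\varrho\le t$.

Choose $t=R/\log R$. Then $p(t)/p(R)\to1$ and $t/(Rp(R))\to0$. Arguing in the same way for $x\to-\infty$, we get
\begin{equation}\label{sides}
\liminf w_R\ge1-\frac{4\theta}\pi\quad\Big(\theta<\frac\pi2\Big),\qquad
\limsup w_R\le-1+\frac{4(\pi-\theta)}\pi\quad\Big(\theta>\frac\pi2\Big).
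\end{equation}
The positive and negative parts of $w_R$ are subharmonic. By \eqref{sides}, for large $R$ each of them vanishes on a fixed disc. Let $Q\subset\{y>0\}$ be compact, and take a larger disc, with closure in $\{y>0\}$, that contains $Q$ and these two discs. Compare each part with the harmonic function equal to $0$ on the boundary of its small disc and to $1+o(1)$ on the boundary of the large one. We find $\lambda<1$ such that $|w_R|\le\lambda$ on $Q$ for large $R$. By the definitions of $g$ and $p$,
\begin{equation}\label{gsmall}
g(w(Rz))+|g'(w(Rz))|\le CR^{-2\lambda^{-\beta}}=o\big(p(R)^2R^{-2}\big),\qquad z\in Q .
\end{equation}
So $\Delta w_R\to0$, and $w_R$ is precompact in $C^1_{\rm loc}$. Each limit is harmonic and bounded by $1$ in modulus. By \eqref{sides} it has boundary values $\pm1$ for $\pm x>0$. This proves \eqref{blow}.

Evaluating \eqref{blow} and \eqref{gsmall} at $z=(0,1)$, we obtain
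\begin{equation}\label{negative}
S_{11}(0,R)=-\Big(\frac2{\pi^2}+o(1)\Big)\frac{p(R)^2}{R^2}.
\end{equation}

\smallskip\noindent Step 4. \emph{The contradiction.}
We use the Airy function of the tensor $S$; compare \cite{Sm1}. By \eqref{div} and \eqref{edecay}, the number $c=\int_\R S_{11}dy$ does not depend on $x$, and the continuous function
\[
\Psi(x,y)=\int_{-\infty}^y(y-s)S_{11}(x,s)\,ds-cy
\]
satisfies $\Psi_{yy}=S_{11}$ and $\Psi_{xx}=S_{22}$ in the sense of distributions. Thus $\Delta\Psi=2W(u)\ge0$. Moreover $|\Psi(x,0)|\le C$ and
\[
\Psi_y(x,y)=-\int_y^\infty S_{11}(x,s)\,ds,
\]
so that $|\Psi|\le C\log(2+y)$ for $y\ge0$. The maximum principle in the strip $0<y<n$ gives $\Psi\le C+Cy\,n^{-1}\log(2+n)$. Letting $n\to\infty$, we see that $\Psi$ is bounded above for $y\ge0$.

On the other hand, \eqref{negative} gives $c'>0$ such that, for large $y$,
\[
\Psi_y(0,y)\ge\frac{c'}{y(\log 2y)^{2/\beta}} .
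\]
Since $\beta\ge2$, it follows that $\Psi(0,y)\to+\infty$. This contradiction proves the theorem.\qed

\appendix
\section{Appendix}

Recall that $v\in\X$ is normalized if $|v(0)-a_-|=|v(0)-a_+|$.

\begin{proposition}\label{compact}
Let $W\ge0$ be continuous, satisfy \eqref{sigma}, and have zeros as in $\mathbf H_1$.

{\rm(a)} For each $q>0$ there are $\eps_q,Y_q>0$ such that every normalized $v\in\X$ with $J_\R(v)\le c_0+\eps_q$ satisfies $|v(y)-a_\pm|\le q$ for $\pm y\ge Y_q$.

{\rm(b)} Every normalized minimizing sequence for $J_\R$ on $\X$ has a subsequence that converges, uniformly on $\R$, to an element of $\M$.
\end{proposition}

\begin{proof}
Since $J_\R(v)\ge\sqrt2\int\sigma(|v|)|v'|$, the maps $v\in\X$ with $J_\R(v)\le c_0+1$ are uniformly bounded. They are also equicontinuous.

We may assume that $2q$ is smaller than the distance between any two zeros of $W$. Let $\gamma>0$ be smaller than the action needed to cross either of the shells $\{q/2\le|z-a_\pm|\le q\}$, and smaller than $c(a_-,b)+c(b,a_+)-c_0$ for every other zero $b$. A point within $\eps$ of a zero can be joined to it by a segment of action at most $\psi(\eps)$, where $\psi(\eps)\to0$ as $\eps\to0$. Choose $\eps=\eps_q<\min\{1,q/2\}$ with $\eps+2\psi(\eps)<\gamma$, and let $v$ be as in (a).

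The map $v$ cannot come within $\eps$ of a zero $b\ne a_\pm$. Otherwise, cutting it there and joining both pieces to $b$, we would get $c(a_-,b)+c(b,a_+)<c_0+\gamma$.

If $|v(s)-a_+|\le\eps$, then $J_{(-\infty,s)}(v)\ge c_0-\psi(\eps)$. Hence $J_{(s,\infty)}(v)<\gamma$, and $|v-a_+|\le q$ on $[s,\infty)$. In particular $s>0$, because $v$ is normalized. Similarly, if $|v(s)-a_-|\le\eps$, then $s<0$ and $|v-a_-|\le q$ on $(-\infty,s]$.

Where $v$ is farther than $\eps$ from all the zeros, $W(v)$ has a positive lower bound independent of $v$. The set of such points therefore has measure less than some $Y_q$. So each of the intervals $[-Y_q,0]$ and $[0,Y_q]$ contains a point where $v$ is within $\eps$ of a zero, and (a) follows.

For (b), a subsequence converges locally uniformly to a map $v$ with $J_\R(v)\le c_0$. By (a), $v\in\X$ and the convergence is uniform on $\R$.
\end{proof}

\begin{thebibliography}{99}

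\bibitem{ABG} S. Alama, L. Bronsard and C. Gui. Stationary layered solutions in $\R^2$ for an Allen--Cahn system with multiple well potential. \emph{Calc. Var. Partial Differential Equations} 5 (1997), 359--390.

\bibitem{A} F. Alessio. Stationary layered solutions for a system of Allen--Cahn type equations. \emph{Indiana Univ. Math. J.} 62 (2013), 1535--1564.

\bibitem{AM} F. Alessio and P. Montecchiari. Brake orbit solutions for semilinear elliptic systems with asymmetric double well potential. \emph{J. Fixed Point Theory Appl.} 19 (2017).

\bibitem{AMZ} F. Alessio, P. Montecchiari and A. Zuniga. Prescribed energy connecting orbits for gradient systems. \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 4895--4928.

\bibitem{Al} N. D. Alikakos. Some basic facts on the system $\Delta u-W_u(u)=0$. \emph{Proc. Amer. Math. Soc.} 139 (2011). arXiv:0909.4392.

\bibitem{AS} P. Antonopoulos and P. Smyrnelis. On minimizers of the Hamiltonian system $u''=\nabla W(u)$ and on the existence of heteroclinic, homoclinic and periodic orbits. \emph{Indiana Univ. Math. J.} 65 (2016).

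\bibitem{Ar} N. Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem{BHM} H. Berestycki, F. Hamel and R. Monneau. One-dimensional symmetry of bounded entire solutions of some elliptic equations. \emph{Duke Math. J.} 103 (2000).

\bibitem{BLO} F. Bethuel, D. Liu and R. Oliver-Bonafoux. Pseudo-profiles for vectorial Allen--Cahn systems. arXiv:2611.17611.

\bibitem{dPKP} M. del Pino, M. Kowalczyk and F. Pacard. Moduli space theory for the Allen--Cahn equation in the plane. \emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{F} G. Fusco. Layered solutions to the vector Allen--Cahn equation in $\R^2$. Minimizers and heteroclinic connections. \emph{Commun. Pure Appl. Anal.} 16 (2017).

\bibitem{FGN} G. Fusco, G. F. Gronchi and M. Novaga. Existence of periodic orbits near heteroclinic connections. \emph{Minimax Theory Appl.} 4 (2019), 113--149.

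\bibitem{G} C. Gui. Hamiltonian identities for elliptic partial differential equations. \emph{J. Funct. Anal.} 254 (2008).

\bibitem{MS} A. Monteil and F. Santambrogio. Metric methods for heteroclinic connections in infinite dimensional spaces. arXiv:1709.02117.

\bibitem{S} M. Schatzman. Asymmetric heteroclinic double layers. \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 965--1005.

\bibitem{Sm1} P. Smyrnelis. Gradient estimates for semilinear elliptic systems and other related results. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 145 (2015).

\bibitem{Sm2} P. Smyrnelis. Connecting orbits in Hilbert spaces and applications to P.D.E. arXiv:1903.09473.

\end{thebibliography}

\end{document}
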